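\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Operator Lipschitz estimates by trace-norm minimisation]{The optimal operator Lipschitz estimate\\ by trace-norm minimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caspers, Montgomery-Smith, Potapov and Sukochev proved that the best constant in the Schatten class commutator estimate for Lipschitz functions of $n$ commuting self-adjoint operators has order $p^2/(p-1)$. We give a short proof that uses only linear algebra, calculus and the spectral theorem. The main step is to minimise one convex function of a matrix. For functions that are $1$-Lipschitz in the Euclidean norm, the proof gives the constant $5\max\{p-1,1/(p-1)\}$ for every $n$. It also gives the weak type $(1,1)$ estimate with constant $4$.
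\end{abstract}

\maketitle

\section{Introduction}

Write $s_1(z)\ge s_2(z)\ge\cdots$ for the singular values of an operator $z$, $\|z\|_p$ for its norm in the Schatten class $S_p$, and $\|z\|_\infty$ for its operator norm. The Euclidean norm on $\R^n$ is $|\cdot|$. For $1<p<\infty$ put $p'=p/(p-1)$ and
\[
\kappa_p=\max\Big\{p-1,\frac1{p-1}\Big\},\qquad\text{so that}\qquad
\kappa_p=\kappa_{p'},\quad \kappa_p\le\frac{p^2}{p-1}\le4\kappa_p .
\]

\begin{theorem}\label{thm:main}
Let $A=(A_1,\dots,A_n)$ be commuting bounded self-adjoint operators on a Hilbert space $H$, and let $f:\R^n\to\R$ satisfy $|f(\xi)-f(\eta)|\le|\xi-\eta|$. Let $x\in B(H)$ and $1<p<\infty$. If $[A_j,x]\in S_p$ for all $j$, then $[f(A),x]\in S_p$ and
\begin{equation}\label{eq:main}
\|[f(A),x]\|_p\le5\kappa_p\sum_{j=1}^n\|[A_j,x]\|_p .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $C_p$ be the least constant such that $\|f(X)-f(Y)\|_p\le C_p\|X-Y\|_p$ for all $1$-Lipschitz $f:\R\to\R$ and all bounded self-adjoint $X,Y$ with $X-Y\in S_p$. Then
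\[
\kappa_p/5\le C_p\le5\kappa_p .
\]
For every $n$, the best constant in \eqref{eq:main} lies between the same bounds.
\end{corollary}

These statements contain the main theorem of Caspers, Montgomery-Smith, Potapov and Sukochev \cite[Theorem 5.2]{CMPS}, together with its sharpness and its corollary for differences. In \cite{CMPS}, $n$ is fixed, the constant is $Cp^2/(p-1)$ with $C$ unspecified, and $f$ is $1$-Lipschitz for the $\ell_1$ norm. Applying Theorem~\ref{thm:main} to $f/\sqrt n$ gives that statement with $C=5\sqrt n$; see also Remark~\ref{rem:doi}.

The same method gives the endpoint estimate for $\|z\|_{1,\infty}=\sup_k k\,s_k(z)$.

\begin{theorem}\label{thm:weak}
Let $A$, $f$, $x$ be as in Theorem~\ref{thm:main}. If $[A_j,x]\in S_1$ for all $j$, then
\[
\|[f(A),x]\|_{1,\infty}\le4\sum_{j=1}^n\|[A_j,x]\|_1 .
\]
\end{theorem}

\subsection*{Previous results}
Potapov and Sukochev \cite{PS} proved that $C_p<\infty$; see also de la Salle \cite{dlS}. Kissin, Potapov, Shulman and Sukochev \cite{KPSS} treated $n$-tuples, with a constant of order $\kappa_p^8$. The optimal order has been reached in the following ways.
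\begin{itemize}
\item The proof in \cite{CMPS} transfers the problem to a Fourier multiplier on $\R^{n+1}$. It then applies the multiplier theorem of Geiss, Montgomery-Smith and Saksman \cite{GMS} and Randrianantoanina's estimate of the UMD constant of $S_p$ \cite{Ran}.
\item The weak type $(1,1)$ estimate, conjectured by Nazarov and Peller, implies the optimal order by interpolation. It was proved by Caspers, Potapov, Sukochev and Zanin \cite{CPSZ} for $n=1$, and by Caspers, Sukochev and Zanin \cite{CSZ} for tuples, with a constant depending on $n$. These papers cover semifinite von Neumann algebras and rest on noncommutative Calder\'on--Zygmund theory. A route through a BMO endpoint estimate is given in \cite{CJSZ}.
\item For $n=1$, the optimal order follows at once from the H\"ormander--Mikhlin--Schur theorem of Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate \cite{CGPT}. The proof of that theorem again uses noncommutative Calder\'on--Zygmund theory.
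\end{itemize}
Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Ricard \cite{GPPR} found a much simpler route to boundedness, through triangular truncation and the noncommutative Khintchine inequalities. It loses the optimal order: the constant in their criterion \cite[Theorem B1]{GPPR} has order $\kappa_p^{5/2}$.

\subsection*{What is new}
The proof below uses no Fourier multipliers, transference, martingales, singular integrals, double operator integrals or interpolation theorems. It does not assume the boundedness of triangular truncation. To my knowledge, the explicit constants independent of $n$ are also new.

The new ingredient is Lemma~\ref{lem:dec}. It writes any matrix as $g+Lu$, where $L$ is essentially the Laplacian $\sum_j[A_j,[A_j,\cdot\,]]$, the matrix $g$ is controlled in $S_2$, and $u$ has small rank. The map we must estimate is $y\mapsto[f(A),[A_j,L^{-1}y]]$. It is a contraction on $S_2$, and it sends $Lu$ to a matrix of rank at most $4\rank u$. These two facts suffice.

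The lemma is a matrix version of the obstacle, or Br\'ezis--Strauss, decomposition of a function \cite{BS}, with rank in place of the measure of the support. I took the idea of using such a decomposition from the dimension-free weak type bound for Riesz transforms of Ouyang, Spector and Stockdale \cite{OSS}. The scalar form of our functional, and its use for second-order Riesz transforms, appear in Ba\~nuelos, Hormozi and Volberg \cite[\S\S2.4, 3.2, 3.5]{BHV}. The identity \eqref{eq:factor} below is the one used in \cite{KPSS,CMPS}. The lower bound in Corollary~\ref{cor:sharp} is known up to the numerical constant. We include the classical argument (compare \cite{Dav}) for completeness.

\subsection*{Conventions}
For any bounded operator $z$, the singular values are given by
\[
s_k(z)=\sup_{\dim F=k}\ \min_{e\in F,\ \|e\|=1}\|ze\|,
\]
with $s_k(z)=0$ for $k>\dim H$. They tend to $0$ if and only if $z$ is compact. We use two standard consequences of this formula.
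\begin{enumerate}
\item[(S1)] If $\rank w\le r$, then $s_{k+r}(z+w)\le s_k(z)$.
\item[(S2)] As $R$ increases through the finite-rank orthogonal projections, $s_k(RzR)$ increases to $s_k(z)$. Hence $\|z\|_p=\sup_R\|RzR\|_p$, and likewise for $\|\cdot\|_{1,\infty}$.
\end{enumerate}
We give the complex $d\times d$ matrices $M_d$ the real inner product $\ip vw=\operatorname{Re}\tr(v^*w)$. The norms $\|\cdot\|_p$ and $\|\cdot\|_{p'}$ are dual for this pairing. The singular value decomposition reads
\begin{equation}\label{eq:svd}
v=\sum_{k\le\rank v}s_k(v)\,w_k,\qquad (w_k)\text{ orthonormal in }M_d,\quad\|w_k\|_1=1 .
\end{equation}

\section{The decomposition}

For $\lambda>0$ and $s\ge0$ let
\[
h_\lambda(s)=\max_{0\le t\le\lambda}(2st-t^2)=
\begin{cases}s^2,&s\le\lambda,\\ 2\lambda s-\lambda^2,&s\ge\lambda.\end{cases}
\]

\begin{lemma}\label{lem:dec}
Let $A_1,\dots,A_n\in M_d$ be Hermitian, let $\eps>0$, and put
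\[
Lv=\eps v+\sum_{j=1}^n[A_j,[A_j,v]] .
\]
For every $y\in M_d$ and $\lambda>0$ there are $g,u\in M_d$ such that $y=g+Lu$ and
\[
\lambda^2\rank u\ \le\ \|g\|_2^2\ \le\ \sum_k h_\lambda(s_k(y)).
\]
Moreover, $\|g\|_2^2\le\lambda\|y\|_1$.
\end{lemma}

\begin{proof}
Each map $v\mapsto[A_j,v]$ is symmetric on $M_d$, so $L$ is symmetric and $\ip{Lv}v\ge\eps\|v\|_2^2$. Hence the continuous function
\[
J(v)=\tfrac12\ip{Lv}v-\ip yv+\lambda\|v\|_1
\]
tends to infinity with $\|v\|_2$ and attains its minimum at some $u\in M_d$. Put $g=y-Lu$. For $v\in M_d$ and $0<t<1$,
\[
0\le J(u+tv)-J(u)=-t\ip gv+\tfrac12t^2\ip{Lv}v+\lambda\big(\|u+tv\|_1-\|u\|_1\big).
\]
The last bracket is at most $t\|v\|_1$, and it equals $-t\|u\|_1$ when $v=-u$. Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{eq:EL}
\ip gv\le\lambda\|v\|_1\quad\text{for all }v\in M_d,\qquad\text{with equality for }v=u .
\end{equation}

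\emph{The rank of $u$.} Expand $u=\sum_{k\le r}s_k(u)w_k$ as in \eqref{eq:svd}, where $r=\rank u$. By \eqref{eq:EL}, $\ip g{w_k}\le\lambda$ for each $k\le r$. Equality for $v=u$ forces all these numbers to equal $\lambda$. Bessel's inequality gives $r\lambda^2\le\|g\|_2^2$.

\emph{The size of $g$.} The trace norm is unitarily invariant. So, by \eqref{eq:EL}, the function
\[
t\longmapsto\ip g{e^{itA_j}ue^{-itA_j}}
\]
has a maximum at $t=0$. Its second derivative there is $-\ip g{[A_j,[A_j,u]]}$, and therefore $\ip g{[A_j,[A_j,u]]}\ge0$. Also $\ip gu=\lambda\|u\|_1\ge0$. Thus $\ip g{Lu}\ge0$, that is,
\[
\|g\|_2^2\le\ip gy .
\]
By \eqref{eq:EL}, the right side is at most $\lambda\|y\|_1$. Finally, expand $y=\sum_ks_k(y)w_k'$ as in \eqref{eq:svd} and put $t_k=|\ip g{w_k'}|$. Then $t_k\le\lambda$ by \eqref{eq:EL}, and Bessel's inequality gives
\[
\|g\|_2^2\le2\ip gy-\|g\|_2^2\le\sum_k\big(2s_k(y)t_k-t_k^2\big)\le\sum_kh_\lambda(s_k(y)).\qedhere
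\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for matrices}\label{sec:matrix}

Let $A_1,\dots,A_n\in M_d$ be commuting Hermitian matrices. In a joint orthonormal eigenbasis, $A_j=\diag(a_j(1),\dots,a_j(d))$ for some points $a(1),\dots,a(d)\in\R^n$, not necessarily distinct. Define
\[
\sigma_j(\xi,\eta)=\frac{(f(\xi)-f(\eta))(\xi_j-\eta_j)}{|\xi-\eta|^2}\quad(\xi\ne\eta),\qquad\sigma_j(\xi,\xi)=0 .
\]
Let $T_j:M_d\to M_d$ multiply the $(k,l)$ entry by $\sigma_j(a(k),a(l))$. Since $\sum_j\sigma_j(\xi,\eta)(\xi_j-\eta_j)=f(\xi)-f(\eta)$, we have
\begin{equation}\label{eq:factor}
[f(A),x]=\sum_{j=1}^nT_j\big([A_j,x]\big)\qquad(x\in M_d).
\end{equation}
So the matrix case of Theorem~\ref{thm:main} follows from the next estimate.

\begin{proposition}\label{prop:T}
For all $y\in M_d$ and $1<p<\infty$, we have $\|T_jy\|_p\le5\kappa_p\|y\|_p$.
\end{proposition}

\begin{proof}
With $L$ as in Lemma~\ref{lem:dec}, put $T_j^\eps y=[f(A),[A_j,L^{-1}y]]$. This map multiplies the $(k,l)$ entry by
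\begin{equation}\label{eq:symbol}
\frac{\big(f(a(k))-f(a(l))\big)\big(a_j(k)-a_j(l)\big)}{\eps+|a(k)-a(l)|^2}\in[-1,1].
\end{equation}
Hence $T_j^\eps$ is a symmetric contraction for $\|\cdot\|_2$, and $T_j^\eps\to T_j$ as $\eps\to0$. It suffices to estimate $T_j^\eps$. The case $p=2$ is done, and by duality we may assume $1<p<2$.

Let $z=T_j^\eps y$. Given $\lambda>0$, write $y=g+Lu$ by Lemma~\ref{lem:dec} and put $r=\rank u$. Then
\begin{equation}\label{eq:split}
z=T_j^\eps g+[f(A),[A_j,u]] .
\end{equation}
The double commutator is a sum of four matrices of rank at most $r$. By (S1), $s_{k+4r}(z)\le s_k(T_j^\eps g)$ for all $k\ge1$. Therefore
\begin{equation}\label{eq:level}
\sum_k\min\{s_k(z),\lambda\}^2\le4r\lambda^2+\|T_j^\eps g\|_2^2\le5\|g\|_2^2\le5\sum_kh_\lambda(s_k(y)).
\end{equation}
For $s\ge0$, splitting each integral at $\lambda=s$ gives
\begin{align*}
\int_0^\infty\min\{s,\lambda\}^2\,\lambda^{p-3}\,d\lambda
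&=\Big(\frac1p+\frac1{2-p}\Big)s^p=\frac{2s^p}{p(2-p)},\\
\int_0^\infty h_\lambda(s)\,\lambda^{p-3}\,d\lambda
&=\Big(\frac2{p-1}-\frac1p+\frac1{2-p}\Big)s^p=\frac1{p-1}\cdot\frac{2s^p}{p(2-p)} .
\end{align*}
Integrating the two ends of \eqref{eq:level} against $\lambda^{p-3}\,d\lambda$, we obtain
\[
\|z\|_p^p\le\frac5{p-1}\,\|y\|_p^p=5\kappa_p\|y\|_p^p .
\]
Since $(5\kappa_p)^{1/p}\le5\kappa_p$, the proposition follows.
\end{proof}

\section{From matrices to operators}\label{sec:limit}

Let $A$, $f$, $x$ be as in Theorem~\ref{thm:main}, and fix a finite-rank orthogonal projection $R$. By (S2), it suffices to bound $\|R[f(A),x]R\|_p$ by the right side of \eqref{eq:main}.

For an integer $m\ge1$ put $B_j=\lfloor mA_j\rfloor/m$ and $B=(B_1,\dots,B_n)$. By the spectral theorem,
\[
\|A_j-B_j\|_\infty\le1/m,\qquad\|f(A)-f(B)\|_\infty\le\sqrt n/m .
\]
Each $B_j$ has at most $2m\|A_j\|_\infty+2$ points in its spectrum. So $H$ is the orthogonal sum of $N=O(m^n)$ joint eigenspaces of $B$, with projections $P_1,\dots,P_N$. Let $Q$ be the orthogonal projection onto $\bigoplus_kP_kRH$. Then $Q\ge R$, $Q$ commutes with every $P_k$, and $d=\rank Q=O(m^n)$.

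The restrictions of $B_1,\dots,B_n$ to $QH$ are commuting Hermitian matrices. Let $T_j$ be the maps that Section~\ref{sec:matrix} associates with them. Applying \eqref{eq:factor} to $QxQ$ gives $Q[f(B),x]Q=z_m+e_m$, where
\[
z_m=\sum_jT_j\big(Q[A_j,x]Q\big),\qquad e_m=\sum_jT_j\big(Q[B_j-A_j,x]Q\big).
\]
Proposition~\ref{prop:T} with exponent $p$ gives
\[
\|Rz_mR\|_p\le\|z_m\|_p\le5\kappa_p\sum_j\|[A_j,x]\|_p .
\]
The same proposition with exponent $2n$ gives
\[
\|e_m\|_\infty\le\|e_m\|_{2n}\le5\kappa_{2n}\cdot n\cdot d^{1/(2n)}\cdot\frac{2\|x\|_\infty}m=O(m^{-1/2}).
\]
Consequently, as $m\to\infty$,
\begin{equation}\label{eq:limit}
Rz_mR=R[f(B),x]R-Re_mR\longrightarrow R[f(A),x]R
\end{equation}
in operator norm. These operators act on the fixed finite-dimensional space $RH$, so their singular values converge too. Hence $\|R[f(A),x]R\|_p\le5\kappa_p\sum_j\|[A_j,x]\|_p$. This completes the proof of Theorem~\ref{thm:main}.\qed

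\section{Sharpness: proof of Corollary~\ref{cor:sharp}}

Take $A_1=X\oplus Y$, $A_2=\dots=A_n=0$ and $x=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, with $f$ depending only on the first variable. This shows that any constant valid in \eqref{eq:main}, for any $n$, is at least $C_p$. In particular $C_p\le5\kappa_p$. It remains to prove $C_p\ge\kappa_p/5$.

Let $f(t)=|t|$, and let $Y$ and $x$ be Hermitian matrices. Apply the definition of $C_p$ to $X=e^{itx}Ye^{-itx}$, divide by $t>0$, and let $t\to0$. This gives $\|[f(Y),x]\|_p\le C_p\|[Y,x]\|_p$. Choose
\[
Y=\begin{pmatrix}D&0\\0&-D\end{pmatrix},\qquad
x=\begin{pmatrix}0&w\\w^*&0\end{pmatrix},\qquad
D=\diag(\rho,\rho^2,\dots,\rho^N),\quad\rho>1 .
\]
The inequality becomes $\|Dw-wD\|_p\le C_p\|Dw+wD\|_p$. Given $y\in M_N$, take $w_{kl}=y_{kl}/(\rho^k+\rho^l)$ and let $\rho\to\infty$. We obtain
\[
\|\Theta y\|_p\le C_p\|y\|_p,\qquad\text{where }(\Theta y)_{kl}=\sgn(k-l)\,y_{kl}.
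\]
The map $\Theta$ is symmetric on $M_N$. By duality, $\|\Theta y\|_q\le C_p\|y\|_q$ for $q=\min\{p,p'\}$. Note that $1/(q-1)=\kappa_p$.

Let $y$ be the rank-one projection with all entries $1/N$. If $\omega^N=-1$, then for $1\le k\le N$,
\[
\sum_{l=1}^N\sgn(k-l)\,\omega^l=\sum_{l=k+1-N}^{k-1}\omega^l=\frac{\omega+1}{\omega-1}\,\omega^k .
\]
This gives all $N$ eigenvalues of the real skew-symmetric matrix $\Theta y$. Its singular values are their moduli, namely $N^{-1}|\cot((2k-1)\pi/(2N))|$ for $1\le k\le N$. Letting $N\to\infty$ and using Fatou's lemma,
\[
C_p^q\ge\sum_{k\ge1}\Big(\frac2{(2k-1)\pi}\Big)^q\ge\pi^{-q}\sum_{k\ge1}k^{-q}\ge\frac{\pi^{-q}}{q-1}.
\]
With $t=q-1\in(0,1]$ we have $t^{t/q}\ge t^t\ge e^{-1/e}$. Hence
\[
C_p\ge\frac{t^{-1/q}}\pi=\frac{t^{t/q}}\pi\,\kappa_p\ge\frac{e^{-1/e}}\pi\,\kappa_p>\frac{\kappa_p}5 .
\]
This proves the corollary.\qed

\section{The endpoint: proof of Theorem~\ref{thm:weak}}

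In the setting of Section~\ref{sec:matrix}, let $y_1,\dots,y_n\in M_d$, and put $M=\sum_j\|y_j\|_1$ and $z=\sum_jT_j^\eps y_j$. Decompose $y_j=g_j+Lu_j$ by Lemma~\ref{lem:dec}, with the same $\lambda$ for all $j$. By \eqref{eq:split},
\[
z=\sum_jT_j^\eps g_j+b,\qquad\rank b\le4\sum_j\rank u_j\le4M/\lambda .
\]
For each $(k,l)$, the squares of the numbers \eqref{eq:symbol} sum over $j$ to at most $1$. The Cauchy--Schwarz inequality in each entry therefore gives
\[
\Big\|\sum_jT_j^\eps g_j\Big\|_2^2\le\sum_j\|g_j\|_2^2\le\lambda M .
\]
Given $t>0$, choose $\lambda=2t$. By (S1),
\[
\#\{k:s_k(z)\ge t\}\le\frac{4M}\lambda+\frac{\lambda M}{t^2}=\frac{4M}t .
\]
Thus $k\,s_k(z)\le4M$ for all $k$. Letting $\eps\to0$ gives $\|\sum_jT_jy_j\|_{1,\infty}\le4\sum_j\|y_j\|_1$.

In particular, the matrices $z_m$ of Section~\ref{sec:limit} satisfy $\|z_m\|_{1,\infty}\le4\sum_j\|[A_j,x]\|_1$. Theorem~\ref{thm:weak} now follows from \eqref{eq:limit} and (S2).\qed

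\begin{remark}\label{rem:doi}
Proposition~\ref{prop:T} also recovers the intermediate result \cite[Theorem 5.1]{CMPS}, which we did not need. It concerns the double operator integral $I_j$ on $S_2$ with symbol $\sigma_j$, taken with respect to $A$. Let $I_j^m$ be the one with symbol $\sigma_j(\lfloor m\xi\rfloor/m,\lfloor m\eta\rfloor/m)$, rounding each coordinate. These symbols converge boundedly and pointwise to $\sigma_j$, so $I_j^my\to I_jy$ in $S_2$. In the notation of Section~\ref{sec:limit}, $R(I_j^my)R=R\,T_j(QyQ)R$. Proposition~\ref{prop:T} and (S2) then give $\|I_jy\|_p\le5\kappa_p\|y\|_p$ for $y\in S_2\cap S_p$.

With the $\ell_1$ normalisation of \cite{CMPS}, this constant becomes $5\sqrt n\,\kappa_p$. The constant in \cite[Theorem 5.1]{CMPS}, from which their main theorem is deduced, must also grow at least like $\sqrt n$. Indeed, for $f(\xi)=\xi_1+\dots+\xi_n$ and $\xi-\eta=(1+\sqrt n,1,\dots,1)$, we have $\sigma_1(\xi,\eta)=(1+\sqrt n)/2$.
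\end{remark}

\end{document}
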